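\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\MT}{\mathsf{MT}(\mathbb{Z})}
\newcommand{\ugeom}{\mathfrak{u}^{\mathrm{geom}}}
\newcommand{\Ugeom}{\mathcal{U}^{\mathrm{geom}}}

\begin{document}

\title[A modular basis of multiple zeta values]{A basis of multiple zeta values from iterated integrals of $E_4$ and $E_6$}
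\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Multiple zeta values, iterated Eisenstein integrals, modular differential equations}

\begin{abstract}
Saad proved, nonconstructively, that every multiple zeta value is a linear combination of iterated Eisenstein integrals of level one. We attach to each word $w$ in the letters $2,3$ one explicit iterated integral $I(w)$ of $E_4$ and $E_6$, taken from the cusp to $\tau=i$, and evaluate it in closed form. The numbers $I(w)$ of weight $n$ span the multiple zeta values of weight $n$, and their motivic lifts form a basis. If $w$ ends in $2$, then $I(w)$ is a rapidly convergent series in $e^{-2\pi}$ whose sum is $\zeta^\star(w)$. We also evaluate an associated family of multiple modular values of arbitrary length, and give a counterexample to a conjecture of Saad.
\end{abstract}

\maketitle

\section*{Introduction}

Multiple zeta values (MZVs) and their star variants are the sums
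\[
\zeta(k_1,\dots,k_r)=\sum_{n_1>\dots>n_r\geq1}\frac1{n_1^{k_1}\cdots n_r^{k_r}},\qquad
\zeta^\star(k_1,\dots,k_r)=\sum_{n_1\geq\dots\geq n_r\geq1}\frac1{n_1^{k_1}\cdots n_r^{k_r}},
\]
where $k_i\geq1$ and $k_1\geq2$. Let $\mathcal Z_n$ be the $\Q$-span of the MZVs of weight $k_1+\dots+k_r=n$. Its dimension is at most $d_n$ \cite{DG}, and is conjectured to equal $d_n$, where
\[
\sum_{n\geq0}d_nT^n=\frac1{1-T^2-T^3}.
\]
The integer $d_n$ also counts the \emph{noncommutative} monomials of modular weight $2n$ in the two generators
\[
E_4=1+240\sum_{n\geq1}\sigma_3(n)q^n,\qquad E_6=1-504\sum_{n\geq1}\sigma_5(n)q^n
\]
of the ring of modular forms for $SL_2(\Z)$. In this paper we turn each such monomial into an iterated integral, and show that the resulting $d_n$ numbers span $\mathcal Z_n$.

Write $\ell=\log q=2\pi i\tau$ and $D=d/d\ell$. Let $D^{-1}$ denote the primitive whose expansion in $q$ and $\ell$ has no constant term. Define
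\[
T_2F=D^{-3}\big(E_4\,DF+\tfrac12F\,DE_4\big),\qquad T_3F=D^{-3}(E_6F).
\]
For a word $w=(k_1,\dots,k_r)$ in the letters $2,3$, of weight $|w|=\sum k_i$, put
\[
F_w=T_{k_1}\cdots T_{k_r}(1),\qquad I(w)=F_w(i)+2\pi\,(DF_w)(i).
\]
The following statement combines Corollary \ref{closed} and Theorem \ref{basis}.

\begin{theorem*}
Each $I(w)$ is an explicit $\Z$-linear combination of MZVs of weight $|w|$, and $I(w)=\zeta^\star(w)$ if $w$ ends in $2$. Every MZV of weight $n$ is a linear combination of the $d_n$ numbers $I(w)$ with $|w|=n$, and the coefficients can be taken rational with odd denominators. The corresponding combinations of motivic MZVs form a basis.
\end{theorem*}

\subsubsection*{Examples}

The two words of length one give
\begin{align*}
\zeta(2)&=120\sum_{n\geq1}\frac{\sigma_3(n)}{n^2}(1+2\pi n)e^{-2\pi n},\\
63\,\zeta(3)&=\frac{8\pi^3}{3}-504\sum_{n\geq1}\frac{\sigma_5(n)}{n^3}(1+2\pi n)e^{-2\pi n}.
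\end{align*}
Whenever $w$ ends in $2$, the function $F_w=\sum_{n\geq1}c_n(w)q^n$ is a power series with rational coefficients, and the theorem reads
\[
\zeta^\star(w)=\sum_{n\geq1}c_n(w)(1+2\pi n)e^{-2\pi n}.
\]
For instance $F_{(3,2)}=120q-\frac{30105}{4}q^2-\frac{6394640}{81}q^3-\cdots$, and four terms give $\zeta^\star(3,2)\approx1.26574$. In weight $5$ we have
\[
I(3,2)=3\zeta(2)\zeta(3)-\tfrac92\zeta(5),\qquad I(2,3)=\tfrac{3015}{2}\zeta(5)-660\,\zeta(2)\zeta(3),
\]
so that $1035\,\zeta(5)=2I(2,3)+440I(3,2)$.

\subsubsection*{Algebraic structure}

The generating series of the $F_w$ solves the general modular differential equation of order three, with its two parameters replaced by noncommuting variables $a,b$:
\[
D^3F=a\big(E_4\,DF+\tfrac12F\,DE_4\big)+b\,E_6F.
\]
The monodromy of this equation under $\tau\mapsto-1/\tau$ is a generating series of multiple modular values in the sense of Brown \cite{BrMMV}. Theorem \ref{monodromy} expresses it in terms of MZVs.

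Saad \cite{Saad} conjectured that an $SL_2$-module of Eisenstein words has MZVs as its integrals from $0$ to $i\infty$ only if it comes from the Lie algebra $\ugeom$ of geometric derivations. Proposition \ref{counter} shows that this fails in length three.

\subsubsection*{Context}

The closest earlier result is Saad's theorem \cite{Saad} that all motivic MZVs are $\Q[2\pi i]$-linear combinations of iterated Eisenstein integrals from $0$ to $i\infty$. It allows Eisenstein series of unbounded weight, and its proof identifies neither the integrals nor their coefficients. Brown \cite{BrMTZ} proved Hoffman's conjecture that the $\zeta(w)$, for $w$ a word in $2,3$, span all MZVs. Our theorem identifies Hoffman's letters with $E_4$ and $E_6$.

Two limits should be stated. First, the integrals $I(w)$ end at the elliptic point and not at a second cusp, so our theorem does not contain Saad's. Second, we define the motivic lift of $I(w)$ through its closed formula, and do not identify it with a motivic iterated Eisenstein integral. The main structural questions about $\ugeom$ and about depth defects are not settled here; see \S\ref{questions}.

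\subsubsection*{Proof idea}

In the variable $1728/j$ the equation above becomes hypergeometric. For scalar $a,b$ this is well known \cite{FM}. The coefficients of a Frobenius solution then obey a recursion of order one, and this remains true when $a$ and $b$ do not commute. The behaviour at $\tau=i$ is therefore governed by the ordered infinite product of the factors
\[
\big(1-a(n+s)^{-2}-b(n+s)^{-3}\big)^{-1},\qquad n\geq1,
\]
which at $s=0$ generates the $\zeta^\star(w)$. This is a noncommutative form of the classical computation of hypergeometric Frobenius constants; compare \cite{BV}.

We prove linear independence modulo $2$, using two elements of $\operatorname{Gal}(\overline\Q/\Q)$. Arguments at the prime $2$ are central to \cite{BrMTZ}. The operators $\psi_2,\psi_3$ of \S\ref{galois} occur in Willwacher's account \cite{Wi} of OpenAI's proof of the Deligne--Drinfeld conjecture \cite{OAI}; see also \cite{Ma}. Raising the weight filtration by subtracting cyclotomic eigenvalues is a device from \cite{Sh}. We use these ideas, but not the main theorems of these papers.

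\subsubsection*{Structure of the paper}

\S\ref{notation} and \S\ref{background} contain conventions and the results we quote. \S\ref{equation} studies the differential equation, and \S\ref{evaluation} evaluates $I(w)$. \S\ref{galois} constructs $2$-adic functionals on motivic MZVs, which \S\ref{main} uses to prove the basis theorem. \S\ref{mmv} treats multiple modular values, and \S\ref{conjecture} treats Saad's conjecture.

\section{Notation and conventions}\label{notation}

\subsection{Series}

Let $\cR=\C\langle\!\langle a,b\rangle\!\rangle$. We identify words in $2,3$ with monomials by $2\leftrightarrow a$ and $3\leftrightarrow b$. The variable $s$ is central and has weight $1$. Limits, derivatives and holomorphy of series are understood coefficientwise. The coefficient of $s^k$ in $h$ is written $[s^k]h$. Our order of summation for MZVs is opposite to that of \cite{Saad}.

\subsection{Regularisation}

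Let $\cO$ be the ring of polynomials in $\ell$ whose coefficients are holomorphic in $|q|<1$, viewed as functions on the upper half plane $\mathfrak H$. Setting $q=0$ in $F\in\cO$ gives a polynomial $F^\infty(\ell)$. It is the only polynomial for which $F-F^\infty\to0$ as $\tau\to i\infty$ on the imaginary axis.

The map $D\colon\cO\to\cO$ is onto, with kernel $\C$. The primitive $G=D^{-1}F$ is fixed by $G^\infty(0)=0$. This is regularised integration from the tangential basepoint $\vec1_\infty$ \cite{BrMMV}. Finally, put
\[
\Lambda(F)=F(i)+2\pi\,(DF)(i).
\]

\section{Background notions}\label{background}

\subsection{Modular forms}\label{modular}

On the ray $\tau\in i(1,\infty)$, both $E_4$ and $E_6$ are positive. The function
\[
t=1728/j=1-E_6^2/E_4^3=1728q+O(q^2)
\]
maps the ray bijectively onto $(0,1)$, with $t\to1$ as $\tau\to i$, and
\[
\theta:=t\,\frac d{dt}=\frac{E_4}{E_6}D.
\]
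Put $Q(s)=(s+\frac16)(s+\frac12)(s+\frac56)$. The functions $E_4^{1/4}$ and $\tau E_4^{1/4}$ solve the hypergeometric equation of ${}_2F_1(\frac1{12},\frac5{12};1;t)$ \cite[\S5.4]{Za}. By Clausen's formula, it follows that
\begin{equation}\label{clausen}
\ker\big(\theta^3-tQ(\theta)\big)=E_4^{1/2}\cdot\langle1,\tau,\tau^2\rangle.
\end{equation}
Differentiating $E_4(-1/\tau)=\tau^4E_4(\tau)$ at $\tau=i$ gives
\begin{equation}\label{atI}
(DE_4)(i)=E_4(i)/\pi.
\end{equation}

\subsection{Motivic multiple zeta values}\label{motivic}

The facts in this subsection are from \cite{DG} and \cite[\S2]{BrMTZ}. Let $\Pi$ be the motivic torsor of paths from $\vec1_0$ to $-\vec1_1$ on $\mathbb P^1\setminus\{0,1,\infty\}$, and let $\mathrm{dch}$ be the straight path. The affine ring $\cO(\Pi)$ is an ind-object of the category $\MT$ of mixed Tate motives over $\Z$. Its de Rham realisation is the shuffle algebra $\Q\langle x,y\rangle$, where $x$ and $y$ stand for $dz/z$ and $dz/(1-z)$. Paths are composed from right to left.

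Pairing with $\mathrm{dch}$ defines a surjective graded homomorphism
\[
\zeta^\mm\colon\Q\langle x,y\rangle\longrightarrow\cH
\]
onto the algebra of motivic MZVs. It is equivariant for the motivic Galois group. The element $\zeta^\mm(k_1,\dots,k_r):=\zeta^\mm(x^{k_1-1}y\cdots x^{k_r-1}y)$ has period $\zeta(k_1,\dots,k_r)$, and
\begin{equation}\label{upper}
\dim_\Q\cH_n\leq d_n.
\end{equation}
Let $\cH^\circ$ be the subring $\zeta^\mm(\Z_{(2)}\langle x,y\rangle)$.

Let $V$ be the pro-object dual to $\cO(\Pi)$, and put $V^n=W_{-2n}V$. The quotient $V^n/V^{n+1}$ is a sum of copies of $\Q(n)$. Since $\operatorname{Ext}^1_{\MT}(\Q(0),\Q(1))=0$,
\begin{equation}\label{split}
V^n/V^{n+2}\ \text{is a direct sum of copies of $\Q(n)$ and $\Q(n+1)$.}
\end{equation}

Let $\gamma_0,\gamma_1$ be the standard loops around $0$ and $1$, based at $\vec1_0$ and oriented so that $\int_{\gamma_0}x=\int_{\gamma_1}y=2\pi i$. Put $\xi=\gamma_0-1$ and $\eta=\gamma_1-1$. The map $h\mapsto\mathrm{dch}\cdot h$ identifies $\Q\langle\!\langle\xi,\eta\rangle\!\rangle$ with the Betti realisation $V_B$, and $V_B^n$ consists of the series of order at least $n$.

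For such a series $m$, let $\operatorname{in}_n(m)$ be its part of degree $n$, rewritten in $x,y$. The period pairing of $m$ with a word $v$ of length $n$ is $(2\pi i)^n$ times the coefficient of $v$ in $\operatorname{in}_n(m)$.

\subsection{The $2$-adic realisation}

The group $\operatorname{Gal}(\overline\Q/\Q)$ acts on $V_2=\Q_2\langle\!\langle\xi,\eta\rangle\!\rangle$ and preserves the realisation of every subobject of $V$. Let $\chi$ be the $2$-adic cyclotomic character. By \cite{De,Dr,Ih}, the action is
\begin{equation}\label{action}
\sigma\big(h(\gamma_0,\gamma_1)\big)=f_\sigma\cdot h\big(\gamma_0^{\chi(\sigma)},\,f_\sigma^{-1}\gamma_1^{\chi(\sigma)}f_\sigma\big).
\end{equation}
Here $f_\sigma$ lies in the free pro-$2$ group on $\gamma_0,\gamma_1$, and
\begin{equation}\label{twentyfour}
f_\sigma\equiv[\gamma_0,\gamma_1]^{\pm(\chi(\sigma)^2-1)/24}
\end{equation}
modulo the third term of its lower central series. In particular the lattice $\Z_2\langle\!\langle\xi,\eta\rangle\!\rangle$ is stable. For complex conjugation $c$ we have $\chi(c)=-1$ and $f_c=1$.

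\section{A noncommutative modular differential equation}\label{equation}

\subsection{The equation and its solutions}

For $\cR$-valued functions $F$, consider
\begin{equation}\label{E}
D^3F=a\big(E_4\,DF+\tfrac12F\,DE_4\big)+b\,E_6F.
\end{equation}

\begin{definition}
For $j=0,1,2$ put
\[
F^{(j)}=\sum_{w=(k_1,\dots,k_r)}T_{k_1}\cdots T_{k_r}(\ell^j/j!)\;w,\qquad \Lambda_j=\Lambda(F^{(j)})\in\cR.
\]
The sum includes the empty word. Thus $\Lambda_0=\sum_wI(w)\,w$.
\end{definition}

\begin{lemma}\label{solutions}
Each $F^{(j)}$ solves \eqref{E}. Every solution $F$ on $\mathfrak H$, or on the ray $i(1,\infty)$, has coefficients in $\cO$ and satisfies
\[
F=\sum_{j=0}^2F^{(j)}\cdot(D^jF^\infty)(0).
\]
\end{lemma}

\begin{proof}
The first claim follows from the definition of $T_2$ and $T_3$. Equation \eqref{E} expresses the third derivative of the coefficient of a word through the coefficient of a shorter word. By induction on the length, all coefficients of a solution lie in $\cO$. By the same induction, a solution is determined by $(D^kF^\infty)(0)$ for $k=0,1,2$. For $F^{(j)}$ these values are $\delta_{jk}$.
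\end{proof}

\subsection{Relation to iterated Eisenstein integrals}\label{iterated}

Let $\mathsf n$ be the $3\times3$ matrix with ones just above the diagonal and zeros elsewhere, and let $\mathsf m$ be its transpose. For the column vector $\mathbf F=(F,\,DF,\,D^2F-\frac12aE_4F)^T$, equation \eqref{E} reads
\[
D\mathbf F=\big(\mathsf n+\tfrac12aE_4\,\mathsf m+bE_6\,\mathsf m^2\big)\mathbf F.
\]
Since $\operatorname{ad}(\mathsf n)^3\mathsf m=0$, the matrix $\mathsf m(\ell)=e^{-\ell\mathsf n}\mathsf me^{\ell\mathsf n}$ is quadratic in $\ell$. The vector $\mathbf G=e^{-\ell\mathsf n}\mathbf F$ satisfies
\begin{equation}\label{connection}
d\mathbf G=\big(\tfrac12a\,E_4\,\mathsf m(\ell)+b\,E_6\,\mathsf m(\ell)^2\big)\mathbf G\,d\ell.
\end{equation}
For $F=F^{(0)}$ its regularised value at $\vec1_\infty$ is $(1,0,-a/2)^T$, and $\Lambda(F)=(1,0,-2\pi^2)\,\mathbf G(i)$.

Hence $I(w)$ is a combination, with coefficients in $\Q+\Q\pi^2$, of iterated integrals from $\vec1_\infty$ to $i$ of the forms
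\[
E_4\,\ell^k\,d\ell\quad(0\leq k\leq2),\qquad E_6\,\ell^k\,d\ell\quad(0\leq k\leq4).
\]
Up to rational factors, these are the Eisenstein forms of weights $4$ and $6$ used in \cite{Saad}.

\subsection{Hypergeometric form}

Put $P(s)=s^3-as-b$.

\begin{lemma}\label{hyper}
On the ray $i(1,\infty)$, a function $F$ solves \eqref{E} if and only if $f=E_4^{1/2}F$ solves $P(\theta)f=tQ(\theta)f$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{theta}
\theta\big(E_4^{1/2}F\big)=\frac{E_4^{1/2}}{E_6}\big(E_4\,DF+\tfrac12F\,DE_4\big).
\end{equation}
We also have
\[
\big(\theta^3-tQ(\theta)\big)\big(E_4^{1/2}F\big)=\frac{E_4^{1/2}}{E_6}D^3F.
\]
Indeed, both sides are scalar differential operators of order three applied to $F$. They have the same kernel by \eqref{clausen}. They have the same leading coefficient because $(1-t)(E_4/E_6)^3=1/E_6$. The lemma follows on multiplying \eqref{E} by $E_4^{1/2}/E_6$.
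\end{proof}

\section{Evaluation at the elliptic point}\label{evaluation}

\subsection{Statement}

For $w=(k_1,\dots,k_r)$ put
\[
\zeta^\star(w;s)=\sum_{n_1\geq\dots\geq n_r\geq1}\ \prod_{i=1}^r(n_i+s)^{-k_i},\qquad Z(s)=\sum_w\zeta^\star(w;s)\,w,
\]
with $\zeta^\star(\varnothing;s)=1$. Put also
\[
g(s)=\frac{\Gamma(1+s)^3\,\Gamma(1+3s)}{\Gamma(1+6s)}=1-12\zeta(2)s^2+62\zeta(3)s^3-\cdots.
\]
For $j=0,1,2$, define a continuous left $\cR$-linear map $\rho_j\colon\cR[[s]]\to\cR$ by
\[
\rho_j(s^k)=\delta_{jk}\quad(k\leq2),\qquad\rho_j(s^k)=a\,\rho_j(s^{k-2})+b\,\rho_j(s^{k-3})\quad(k\geq3).
\]
These maps give the remainder on division by $P(s)$; in particular $\rho_j(h(s)P(s))=0$ for all $h$. The map $\rho_j$ lowers the weight by exactly $j$, so it commutes with limits and derivatives.

\begin{theorem}\label{evaluate}
For $j=0,1,2$ we have $\Lambda_j=\rho_j\big(g(s)Z(s)\big)$.
\end{theorem}

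\begin{corollary}\label{closed}
If $w$ ends in $2$, then $I(w)=\zeta^\star(w)$. If $w$ ends in $3$, then
\[
I(w)=\sum_{w=uv}[s^{|v|}]\;g(s)\,\zeta^\star(u;s),
\]
where $u$ and $v$ are allowed to be empty.
\end{corollary}

\begin{proof}
For $k\geq1$, the recursion shows that $\rho_0(s^k)$ is the sum of all words of weight $k$ which end in $b$. Take the coefficient of $w$ in $\Lambda_0=\rho_0(gZ)$.
\end{proof}

\subsection{The Frobenius solution}

For $n\geq0$ set
\[
c_n(s)=\prod_{m=1}^n\frac{Q(m-1+s)}{(m+s)^3},\qquad Z_n(s)=Y_n^{-1}\cdots Y_1^{-1},
\]
where $Y_m=1-a(m+s)^{-2}-b(m+s)^{-3}$. Expanding the inverses gives the sums $\zeta^\star(w;s)$ truncated at $n_1\leq n$. All exponents are at least $2$, so $Z_n\to Z$.

In terms of Pochhammer symbols,
\[
c_n(s)=\frac{(s+\frac16)_n(s+\frac12)_n(s+\frac56)_n}{(s+1)_n^3}.
\]
Stirling's formula and Gauss' multiplication formula give
\begin{equation}\label{stirling}
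\lim_{n\to\infty}n^{3/2}c_n(s)=\frac{\Gamma(1+s)^3}{\Gamma(s+\frac16)\Gamma(s+\frac12)\Gamma(s+\frac56)}=\frac{1728^s\,g(s)}{2\pi^{3/2}}.
\end{equation}
The convergence is uniform for complex $s$ near $0$, so it holds coefficientwise. We may therefore define, for $0<t<1$,
\[
\varphi(t)=\Big(\frac t{1728}\Big)^s\sum_{n\geq0}c_n(s)Z_n(s)\,t^n\ \in\ \cR[[s]].
\]

\begin{proposition}\label{frobenius}
On the ray $i(1,\infty)$ we have $\rho_j(\varphi)=E_4^{1/2}F^{(j)}$.
\end{proposition}

\begin{proof}
For $n\geq1$ we have $P(n+s)=(n+s)^3Y_n$, and hence
\[
P(n+s)\,c_nZ_n=Q(n-1+s)\,c_{n-1}Z_{n-1}.
\]
It follows that $\big(P(\theta)-tQ(\theta)\big)\varphi=(t/1728)^sP(s)$. The map $\rho_j$ commutes with the operator on the left and kills the right side. By Lemma \ref{hyper}, the function $F=E_4^{-1/2}\rho_j(\varphi)$ solves \eqref{E}.

Since $t/1728=q(1+O(q))$ and $E_4=1+O(q)$, we have $F^\infty=\rho_j(e^{s\ell})$. Thus $(D^kF^\infty)(0)=\rho_j(s^k)=\delta_{jk}$ for $k\leq2$. Lemma \ref{solutions} gives $F=F^{(j)}$.
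\end{proof}

\begin{proof}[Proof of Theorem \ref{evaluate}]
We apply $\sqrt{1-t}\;\theta$ to both sides of Proposition \ref{frobenius} and let $t\to1$. Since $\sqrt{1-t}=E_6/E_4^{3/2}$, equations \eqref{theta} and \eqref{atI} give
\[
\sqrt{1-t}\;\theta\big(E_4^{1/2}F^{(j)}\big)=DF^{(j)}+\frac{DE_4}{2E_4}F^{(j)}\longrightarrow\frac{\Lambda_j}{2\pi}.
\]

If $\sqrt n\,\alpha_n\to\alpha$, then $\sqrt{1-t}\,\sum\alpha_nt^n\to\sqrt\pi\,\alpha$. This follows by comparison with $(1-t)^{-1/2}$, whose Taylor coefficients are positive and asymptotic to $(\pi n)^{-1/2}$. Apply this to each coefficient of $\alpha_n=(n+s)c_nZ_n$. By \eqref{stirling},
\[
\sqrt{1-t}\;\theta\varphi\longrightarrow1728^{-s}\cdot\sqrt\pi\cdot\frac{1728^s\,g(s)}{2\pi^{3/2}}\,Z(s)=\frac{g(s)Z(s)}{2\pi}.
\]
Applying $\rho_j$ completes the proof.
\end{proof}

\section{The Galois action modulo $2$}\label{galois}

The aim of this section is the following statement.

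\begin{proposition}\label{functionals}
For every word $u$ in $2,3$ of weight $n$, there is a $\Q$-linear map $\phi_u\colon\cH_n\to\Q_2$ with the following properties.
\begin{enumerate}
\item $\phi_u(\cH_n^\circ)\subseteq\Z_2$.
\item If $\mathbf k$ is an index of weight $n$ whose entries are all at least $2$, then $\phi_u(\zeta^\mm(\mathbf k))$ is odd for $\mathbf k=u$ and even otherwise.
\end{enumerate}
\end{proposition}

\subsection{A lattice of functionals}

By equivariance, $\ker\zeta^\mm$ is the de Rham realisation of a subobject of $\cO(\Pi)$. Let $M\subseteq V$ be its annihilator. All elements of $\ker\zeta^\mm$ have integral zero along $\mathrm{dch}$, so $M_B$ contains $\mathrm{dch}$, which is the series $1$. Put
\[
M^\circ=M_2\cap\Z_2\langle\!\langle\xi,\eta\rangle\!\rangle,\qquad L_n=\operatorname{in}_n(M^\circ\cap V_2^n)\subseteq\Z_2\langle x,y\rangle_n.
\]
The module $M^\circ$ is stable under $\operatorname{Gal}(\overline\Q/\Q)$.

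Regard a polynomial as the functional which sends each word to its coefficient. By the last sentence of \S\ref{motivic}, $\operatorname{in}_n(m)$ annihilates $\ker\zeta^\mm$ for every $m\in M_B\cap V_B^n$. This persists after extending scalars to $\Q_2$. Thus every element of $L_n$ defines a functional $\cH_n\to\Q_2$ which is integral on $\cH_n^\circ$.

Let $\overline L$ be the image of $\bigoplus_nL_n$ in $\mathbb F_2\langle x,y\rangle$. It contains $1$.

\subsection{Two operators}

For $\psi\in\mathbb F_2\langle x,y\rangle$, let $\partial_\psi$ be the derivation with $\partial_\psi x=0$ and $\partial_\psi y=[y,\psi]$. Write $\psi\circ h=\psi h+\partial_\psi h$, and set
\[
\psi_2=[x,y],\qquad\psi_3=[x^2,y]+[x,y^2].
\]

\begin{lemma}\label{stable}
The space $\overline L$ is stable under $h\mapsto\psi_2\circ h$ and $h\mapsto\psi_3\circ h$.
\end{lemma}

\begin{proof}
Let $m\in M^\circ\cap V_2^n$, and let $h$ be the reduction of $\operatorname{in}_n(m)$. Choose $\sigma$ with $\chi(\sigma)=5$, and put
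\[
m'=\sigma m-5^n\big(3m-2(-1)^nc\,m\big)\in M^\circ.
\]
The operator applied to $m$ acts on $\Q_2(n)$ by $5^n-5^n(3-2)=0$, and on $\Q_2(n+1)$ by $5^{n+1}-5^n(3+2)=0$. By \eqref{split}, we have $m'\in V_2^{n+2}$.

Modulo $2$ we have $m'\equiv\sigma m-m$. Equation \eqref{twentyfour} gives $f_\sigma\equiv1+[\xi,\eta]$ modulo $2$ and terms of degree at least $3$. Modulo $2$ and terms of degree at least $4$, the substitution in \eqref{action} is therefore
\[
\xi\mapsto(1+\xi)^5-1\equiv\xi,\qquad\eta\mapsto\eta+[\eta,[\xi,\eta]].
\]
So $\sigma-1$ raises degrees by at least two modulo $2$, and $\operatorname{in}_{n+2}(m')$ reduces to $\psi_2\circ h$. This proves the first claim.

Next, $cm-(-1)^nm$ lies in $M^\circ\cap V_2^{n+1}$. Conjugation sends $\xi$ to $-\xi+\xi^2-\cdots$, and acts on $\eta$ in the same way. Hence $\overline L$ is stable under the derivation $\delta$ given by $\delta x=x^2$ and $\delta y=y^2$.

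Evaluating on $x$ and $y$ shows that $[\delta,\partial_\psi]=\partial_{\delta\psi}$. Since $\delta\psi_2=\psi_3$, we obtain
\[
\psi_3\circ h=\delta(\psi_2\circ h)-\psi_2\circ\delta h\in\overline L.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{functionals}]
Let $N\subseteq\mathbb F_2\langle x,y\rangle$ be spanned by the words which begin with $y$ or contain $yy$. In characteristic $2$ we have $[y,[x^k,y]]=[y^2,x^k]$. Hence every word in $\partial_{\psi_2}y$ or $\partial_{\psi_3}y$ contains $yy$. For $k\in\{2,3\}$ and every $h$, this gives
\[
\psi_k\circ h\equiv x^{k-1}y\,h\pmod N.
\]
Moreover $x^{k-1}yN\subseteq N$. For $u=(u_1,\dots,u_r)$ it follows that
\[
\psi_{u_1}\circ(\cdots\circ(\psi_{u_r}\circ1))\equiv x^{u_1-1}y\cdots x^{u_r-1}y\pmod N.
\]

By Lemma \ref{stable}, the left side lifts to an element $\phi_u\in L_n$, and this element satisfies (1). The word attached to an index with all entries at least $2$ neither begins with $y$ nor contains $yy$. This proves (2).
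\end{proof}

\section{The modular basis}\label{main}

\subsection{Motivic lifts}

We write the two ingredients of Corollary \ref{closed} as integral combinations of MZVs. First,
\begin{equation}\label{taylor}
\zeta^\star(k_1,\dots,k_r;s)=\sum_{j_1,\dots,j_r\geq0}\ \prod_i\binom{-k_i}{j_i}\;\zeta^\star(k_1+j_1,\dots,k_r+j_r)\;s^{j_1+\dots+j_r},
\end{equation}
and $\zeta^\star(\mathbf k)$ is the sum of the $\zeta(\mathbf k')$ over all ways of replacing some commas in $\mathbf k$ by plus signs.

Second, the formula of Aomoto and Drinfeld \cite{Ao,Dr} states that
\[
B(X,Y):=\frac{\Gamma(1+X)\Gamma(1+Y)}{\Gamma(1+X+Y)}=1-\sum_{m,n\geq1}\zeta(x^my^n)(-X)^m(-Y)^n.
\]
Directly from the definition of $g$,
\begin{equation}\label{beta}
g(s)=B(s,s)\,B(2s,s)\,B(3s,3s).
\end{equation}

\begin{definition}
Let $I^\mm(w)\in\cH^\circ_{|w|}$ be obtained by substituting \eqref{taylor} and \eqref{beta} into Corollary \ref{closed} and replacing every $\zeta$ by $\zeta^\mm$. Its period is $I(w)$.
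\end{definition}

\subsection{Main argument}

\begin{theorem}\label{basis}
The elements $I^\mm(w)$ with $|w|=n$ form a $\Q$-basis of $\cH_n$ and a $\Z_{(2)}$-basis of $\cH_n^\circ$. Consequently, every MZV of weight $n$ is a $\Z_{(2)}$-linear combination of the numbers $I(w)$ with $|w|=n$.
\end{theorem}

\begin{proof}
Let $K\subseteq\cH^\circ$ be the $\Z$-span of the $\zeta^\mm(\mathbf k)$ for which all entries of $\mathbf k$ are at least $2$ and some entry is at least $4$. We claim that
\begin{equation}\label{congruence}
I^\mm(w)\in\zeta^\mm(w)+K+2\cH^\circ.
\end{equation}

Consider the lift of $g$ modulo the ideal $2\cH^\circ$. We have $B^\mm(2s,s)\equiv1$ and $B^\mm(3s,3s)\equiv B^\mm(s,s)$. The shuffle square of a nonempty word is divisible by $2$, because exchanging the two copies pairs off the shuffles. Hence $g^\mm(s)\equiv B^\mm(s,s)^2\equiv1$.

Now consider \eqref{taylor} for a word $u$ in $2,3$. Suppose that some $j_i$ is positive. Then either $k_i+j_i\geq4$, or $(k_i,j_i)=(2,1)$ and the binomial coefficient is $-2$. Merging adjacent entries always produces an entry at least $4$. So the lift of $\zeta^\star(u;s)$ is congruent to the constant series $\zeta^\mm(u)$ modulo $K+2\cH^\circ$. This proves \eqref{congruence}.

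By \eqref{congruence} and Proposition \ref{functionals}, the $d_n\times d_n$ matrix $\big(\phi_u(I^\mm(w))\big)_{u,w}$ has entries in $\Z_2$ and is the identity modulo $2$. The $I^\mm(w)$ are therefore linearly independent. By \eqref{upper} they form a basis of $\cH_n$.

Write $z\in\cH_n^\circ$ as $\sum\lambda_wI^\mm(w)$ with $\lambda_w\in\Q$. All $\phi_u(z)$ lie in $\Z_2$, and the matrix above is invertible over $\Z_2$. Hence $\lambda_w\in\Q\cap\Z_2=\Z_{(2)}$. The last assertion follows by taking periods.
\end{proof}

\begin{remark}
The proof gives the parity of the coefficients. The coefficient of $I^\mm(u)$ in $\zeta^\mm(v)$ is congruent modulo $2$ to the coefficient of the word $v$ in $\psi_{u_1}\circ(\cdots\circ(\psi_{u_r}\circ1))$. The same argument, applied to $\zeta^\mm(w)$ in place of $I^\mm(w)$, recovers the basis theorem of \cite{BrMTZ}.
\end{remark}

\section{Multiple modular values}\label{mmv}

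\subsection{The monodromy under $S$}

Put $(F|S)(\tau)=\tau^2F(-1/\tau)$. By Bol's identity, $D^3$ intertwines the slash actions of weights $-2$ and $4$. So do multiplication by $E_6$ and the Rankin--Cohen bracket $F\mapsto4E_4\,DF+2F\,DE_4$. Hence $F\mapsto F|S$ preserves the solutions of \eqref{E}.

By \eqref{connection}, the matrix of this operator in the basis $F^{(j)}$ is a generating series of regularised iterated integrals of $E_4$ and $E_6$ between the cusps $0$ and $i\infty$. Together with Theorem \ref{evaluate}, the next result evaluates this series in terms of MZVs. Let $h\mapsto\overline h$ be the $\C$-linear anti-automorphism of $\cR$ with $\overline a=a$ and $\overline b=-b$.

\begin{theorem}\label{monodromy}
For $j=0,1,2$,
\[
F^{(j)}|S=-F^{(j)}-\frac1{2\pi^2}\Big(F^{(0)}\,\overline{\Lambda_2}-F^{(1)}\,\overline{\Lambda_1}+F^{(2)}\big(\overline{\Lambda_0}+a\overline{\Lambda_2}\big)\Big)\Lambda_j.
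\]
\end{theorem}

\begin{proof}
A solution of \eqref{E} is determined by its $2$-jet at $i$, and every jet occurs. Let $W$ be the solution with the same $2$-jet as $\tau^2+1$.

For $p=1,\tau,\tau^2$ one checks that $p|S+p=(\tau^2+1)\Lambda(p)$. The $2$-jet of $F|S$ at $i$ depends only on that of $F$. Hence every solution satisfies
\[
F|S+F=W\,\Lambda(F).
\]

It remains to expand $W$. For two solutions $G$ and $F$, put
\[
\langle G,F\rangle=\overline G\,D^2F-D\overline G\,DF+D^2\overline G\,F-E_4\,\overline G\,a\,F.
\]
Its derivative is $\overline G\,D^3F+D^3\overline G\,F-D(E_4\overline GaF)$, which vanishes by \eqref{E}. So the pairing is constant.

At $i$ we have $W=0$, $DW=1/\pi$ and $D^2W=-1/(2\pi^2)$. Therefore $\langle W,F^{(j)}\rangle=-\Lambda_j/(2\pi^2)$. Evaluating polynomial parts at $\ell=0$ gives
\[
\big(\langle F^{(k)},F^{(j)}\rangle\big)_{k,j}=\begin{pmatrix}-a&0&1\\0&-1&0\\1&0&0\end{pmatrix}.
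\]
Write $-2\pi^2W=\sum_kF^{(k)}v_k$. Pairing with $F^{(2)}$, $F^{(1)}$ and $F^{(0)}$ in turn gives
\[
\overline{v_0}=\Lambda_2,\qquad\overline{v_1}=-\Lambda_1,\qquad\overline{v_2}=\Lambda_0+\Lambda_2a.\qedhere
\]
\end{proof}

\subsection{Example in length $1$}

By Theorem \ref{evaluate}, the constant terms of $\Lambda_0,\Lambda_1,\Lambda_2$ are $1,0,-2\pi^2$. Their coefficients of $b$ are
\[
63\,\zeta(3),\qquad-126\,\zeta(4),\qquad1512\,\zeta(5)-126\,\pi^2\zeta(3).
\]
Take the coefficient of $b$ in Theorem \ref{monodromy} with $j=0$. The terms in $\zeta(3)$ cancel, leaving
\[
-2\pi^2\,(D^{-3}E_6)|S=D^{-3}\big(\tfrac12\ell^2E_6\big)-126\,\zeta(4)\,\ell-1512\,\zeta(5).
\]
Thus $E_6$ produces $\zeta(5)$ between two cusps, as in Ramanujan's formula, and also produces $\zeta(3)$ at the elliptic point.

\section{Saad's conjecture and further questions}\label{conjecture}

\subsection{A counterexample}

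In this section $V_{2n}$ is the irreducible representation of $SL_2$ of dimension $2n+1$. Let $\mathfrak u_E$ be the free Lie algebra on $\bigoplus_{n\geq1}\mathbf e_{2n+2}V_{2n}$, and let $\mathcal U_E$ be the associated pro-unipotent group. Its affine ring is the shuffle algebra of Eisenstein words.

The monodromy action on the punctured Tate curve gives an $SL_2$-equivariant surjection $\mathfrak u_E\to\ugeom$. It sends an extremal weight vector of $\mathbf e_{2n+2}V_{2n}$ to Tsunogai's derivation $\varepsilon^\vee_{2n+2}$. Dually, $\cO(\Ugeom)\subseteq\cO(\mathcal U_E)$.

Regularised integration from $0$ to $i\infty$ is a point $\mathcal C_S\in\mathcal U_E(\C)$. It satisfies the cocycle equation $\mathcal C_S|_S\cdot\mathcal C_S=1$, in which $S$ acts through an element of $SL_2(\C)$ \cite{BrMMV,Saad}.

Saad \cite[\S12]{Saad} conjectured that an equivariant map $f\colon V_{2n}\to\cO(\mathcal U_E)$ has image in $\cO(\Ugeom)$ if and only if $\mathcal C_S\circ f$ takes values in $\mathcal Z[(2\pi i)^{\pm1}]$, where $\mathcal Z$ is the algebra of MZVs.

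\begin{proposition}\label{counter}
For every $n\geq0$ there is an equivariant map $f\colon V_{2n}\to\cO(\mathcal U_E)$ such that $\mathcal C_S\circ f=0$ and the image of $f$ is not contained in $\cO(\Ugeom)$.
\end{proposition}

\begin{proof}
Pollack's relation $[\varepsilon^\vee_{10},\varepsilon^\vee_4]=3[\varepsilon^\vee_8,\varepsilon^\vee_6]$ \cite{Po} shows that the kernel of $\mathfrak u_E\to\ugeom$ contains a copy $R$ of $V_{10}$ in length two. This copy does not involve $\mathbf e_{12}$, so the bracket $R\otimes\mathbf e_{12}V_{10}\to\mathfrak u_E$ is injective. Its image contains a nonzero $SL_2$-invariant $\kappa$, which has length three and maps to zero in $\ugeom$.

By complete reducibility there is an invariant $\omega_0\in\cO(\mathcal U_E)$ of length three with $\langle\omega_0,\kappa\rangle=1$. Let $\iota$ be the antipode, and put $\omega=\omega_0-\iota\omega_0$. Then $\omega$ is invariant and $\langle\omega,\kappa\rangle=2$, so $\omega\notin\cO(\Ugeom)$. On the other hand,
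\[
\mathcal C_S(\iota\omega_0)=\mathcal C_S^{-1}(\omega_0)=(\mathcal C_S|_S)(\omega_0)=\mathcal C_S(\omega_0).
\]
Hence $\mathcal C_S(\omega)=0$, which settles $n=0$.

For $n\geq1$, multiply $\omega$ by the words of length one dual to $\mathbf e_{2n+2}V_{2n}$. The products form a copy of $V_{2n}$ on which $\mathcal C_S$ vanishes. Translation by $\exp\kappa$ fixes $\cO(\Ugeom)$ and all words of length one, and it adds $2$ to $\omega$. So it moves every nonzero product, and these products do not lie in $\cO(\Ugeom)$.
\end{proof}

\subsection{Further questions}\label{questions}

The counterexample uses only the path $S$. It does not apply if the conjecture is required for all elements of $SL_2(\Z)$ at once. In that form the conjecture is close to the question of Hain and Matsumoto \cite{HM} on whether $\ugeom$ is the whole Eisenstein quotient of the relative completion. We have not settled that question, nor the following one, which is suggested by the depth defects discussed in \cite{Saad}.

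\begin{problem}
Is every motivic MZV of coradical degree $r$ a linear combination of iterated Eisenstein integrals of level one and length at most $r$, allowing powers of $2\pi i$?
\end{problem}

A more immediate problem concerns the lifts defined in \S\ref{main}.

\begin{problem}
Show that $I^\mm(w)$ equals the motivic version of the iterated Eisenstein integral in \S\ref{iterated}.
\end{problem}

\end{document}
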